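\documentclass[twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm,slashed,tikz}
\newcommand{\FF}{\mathbb{F}}
\begin{document}

\title{Electric Dipole Moments from Chiral Scalar Leptoquarks at Two Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polar molecule experiments strongly constrain the two scalar leptoquarks (LQs) that couple to both chiralities of the electron. We extend these constraints to pairs of LQs in which each member couples to one chirality only. Such pairs involve all five scalar representations. The known contributions of Higgs-induced LQ mixing to the electron electric dipole moment (EDM) and to the nuclear-spin-independent (NSID) electron-nucleon interaction fall as $1/M^4$. We compute a two-loop EDM that falls only as $1/M^2$, in closed form for arbitrary LQ masses and quark flavor couplings. For bottom-quark couplings it overtakes the one-loop EDM at $M\simeq5$--$8$~TeV. With unit couplings and a maximal phase, the HfF$^+$ limit then probes $M\simeq900$~TeV for the pair $(\tilde S_1,S_3)$ and $500$~TeV for $(R_2,\tilde R_2)$. The previously calculated effects reach about $75$~TeV.
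\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Standard Model (SM) does not contain enough CP violation to account for the baryon asymmetry, and electric dipole moments (EDMs) test additional sources at mass scales far above the reach of colliders \cite{Engel,deVries}. The best limits in the electron sector come from polar molecules. At 90\% C.L. they are $|d_e|<4.1\times10^{-30}\,e$~cm from HfF$^+$ \cite{JILA} and $|d_e|<1.1\times10^{-29}\,e$~cm from ThO \cite{ACME}. The same experiments respond to a nuclear-spin-independent (NSID) electron-nucleon interaction.

A scalar leptoquark (LQ) can induce the NSID interaction at tree level \cite{Barr} and $d_e$ at one loop \cite{Arnold}. Fuyuto, Ramsey-Musolf and Shen \cite{FRS} combined the two effects for the doublet $R_2$, and showed that the NSID term dominates for couplings to the up quark. Dekens {\it et al.} \cite{Dekens} treated $R_2$ and $S_1$ for all generations, with renormalization-group evolution, and left models with several LQs open. Both analyses need one LQ that couples to both $e_L$ and $e_R$. The two-loop study of Ref.~\cite{Panico} likewise singles out $R_2$ and $S_1$ among the scalar LQs.

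We call a LQ chiral if it couples to only one of $e_L$ and $e_R$. Two chiral LQs can flip the electron chirality together if they mix through the Higgs field \cite{Hirsch}. Dor\v{s}ner, Fajfer and Sumensari \cite{DFS} identified the three pairs for which this happens, and Refs.~\cite{DFS,CGMS} give the one-loop dipole moments. The mixing costs a factor $v^2/M^2$, where $v=246$~GeV and $M$ is the LQ mass, so these are dimension-eight effects. Accordingly, in the complete one-loop dimension-six matching of the $S_1+S_3$ model \cite{GMV}, the mixing coupling corrects the Higgs-electron vertex but does not enter the dipole operators.

In this paper we compute the leading dimension-six EDM for all three pairs. Three observations make it the relevant quantity for molecular experiments:
\begin{itemize}
\item One Higgs leg of the mixing vertex can end on the quark line. This replaces $v^2/M^2$ by a loop factor, which is a gain once $M$ exceeds a few TeV.
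\item The resulting graph is proportional to a quark Yukawa coupling and does not involve that of the electron.
\item It needs no internal gauge boson, so it is one loop order below the EDM induced by the corrected Higgs-electron vertex.
\end{itemize}
The power counting itself is not new. Arkani-Hamed and Harigaya \cite{AHH} compared two-loop dimension-six and one-loop dimension-eight dipoles for vector-like leptons; see Ref.~\cite{Mohling} for a recent two-loop matching with such particles. Closest to our setting, Heeck and Sokhashvili \cite{Heeck} discussed lepton-flavor-violating operators with four fermions and two Higgs fields. They remarked that attaching a quark Yukawa coupling gives a two-loop dimension-six dipole, which is very suppressed for their TeV-scale mediators. To our knowledge the LQ amplitude has not been evaluated or applied to EDMs. The evaluation matters, because some of the graphs vanish and others cancel.

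Section~\ref{sec:mol} fixes the molecular input. In Sec.~\ref{sec:model} we define the models and derive the two-loop dipole operators. Section~\ref{sec:results} gives the bounds, compares the EDM with the NSID term, and comments on naturalness and nucleon EDMs. Section~\ref{sec:concl} contains our conclusions.

\section{CP violation in polar molecules}\label{sec:mol}

We use the normalization of Ref.~\cite{FRS},
\begin{align}
{\cal L}=-\frac i2 d_e\,\bar e\sigma^{\mu\nu}\gamma_5e\,F_{\mu\nu}
-\frac{G_F}{\sqrt2}C_S\,\bar ei\gamma_5e\,\bar NN ,
\end{align}
and drop the small isovector part of the NSID interaction. A molecule $j$ measures
\begin{align}
d_j=d_e+\alpha_jC_S ,
\end{align}
with $\alpha_{\rm HfF^+}=9.0\times10^{-21}\,e$~cm and $\alpha_{\rm ThO}=1.5\times10^{-20}\,e$~cm \cite{FRS}. HfF$^+$ is now the more sensitive system for each of the two terms, so we impose
\begin{align}
|d_{\rm HfF^+}|<4.1\times10^{-30}\,e~{\rm cm}. \label{limit}
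\end{align}

An interaction $C_q(\bar e_Le_R)(\bar q_Lq_R)+{\rm h.c.}$ gives
\begin{align}
C_S=-v^2\sum_q\frac{\sigma_q}{m_q}\,{\rm Im}\,C_q ,\quad
\sigma_q=\langle N|m_q\bar qq|N\rangle , \label{CS}
\end{align}
where $C_q$ and $m_q$ are taken at the same scale. We use $\sigma_d\simeq29$~MeV, corresponding to the scalar charge $g_S^{(0)}=6.3$ of Ref.~\cite{Engel}. We take $\sigma_s\simeq45$~MeV as a representative value and $\sigma_{b,t}\simeq65$~MeV from the heavy-quark expansion \cite{SVZ}. These numbers enter only the NSID comparison. The two-loop EDM needs no hadronic matrix element.

\section{Leptoquark Models}\label{sec:model}

The scalar LQs that couple to SM fermions are
\begin{gather}
S_1=(\bar{\bf 3},{\bf 1},\tfrac13),\quad
\tilde S_1=(\bar{\bf 3},{\bf 1},\tfrac43),\quad
S_3=(\bar{\bf 3},{\bf 3},\tfrac13),\nonumber\\
R_2=({\bf 3},{\bf 2},\tfrac76),\quad
\tilde R_2=({\bf 3},{\bf 2},\tfrac16).
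\end{gather}
If baryon and lepton number are conserved, three renormalizable couplings join two different representations to the Higgs doublet $H$ \cite{Hirsch,DFS,CGMS}. They define the models
\begin{align}
-{\cal L}_{\rm I}={}&\lambda_1^q\,\overline{d_R^{\,c}}\,e_R\tilde S_1
+\lambda_2^q\,\overline{Q^c}\epsilon\tau^aL\,S_3^a\nonumber\\
&+\tfrac12\xi\,\tilde S_1^\dagger S_3^a\,H^T\epsilon\tau^aH+{\rm h.c.},\label{LI}\\
-{\cal L}_{\rm II}={}&\lambda_1^q\,\bar QR_2\,e_R
+\lambda_2^q\,\bar d_R\,\tilde R_2^T\epsilon L\nonumber\\
&+\xi\,(R_2^\dagger H)(\tilde R_2^T\epsilon H)+{\rm h.c.},\\
-{\cal L}_{\rm III}={}&\lambda_1^q\,\overline{u_R^{\,c}}\,e_RS_1
+\lambda_2^q\,\overline{Q^c}\epsilon\tau^aL\,S_3^a\nonumber\\
&+\xi\,S_1^\dagger S_3^a\,H^\dagger\tau^aH+{\rm h.c.},\label{LIII}
\end{align}
with $\epsilon_{12}=1$. The quark flavor $q$ is summed. We work in the basis where the down-type (I, II) or up-type (III) Yukawa couplings $y_q=\sqrt2m_q/v$ are diagonal and positive. The LQ that couples to $e_R$ has mass $M_1$ and the other has mass $M_2$. We define
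\begin{align}
M=\sqrt{M_1M_2},\qquad \kappa_q=\xi\,\lambda_1^q\lambda_2^{q*}.
\end{align}

In model I, gauge invariance forces both LQs to be chiral. Model II contains the two LQs without diquark couplings that were discussed in Ref.~\cite{FRS}. There $R_2$ admits a second Yukawa coupling, as does $S_1$ in model III. Its effects are known \cite{FRS,Dekens}, and we set it to zero at the scale $M$.

{\it The leading graph.} We neglect the electron Yukawa coupling. Invariance under separate rephasings of $e_R$, $L$, the LQs and the right-handed quarks then requires any $e_R\to e_L$ amplitude to contain $\lambda_1$, $\lambda_2^*$, $\xi$ and $y_q$. These four vertices form one loop with three external Higgs legs. A dimension-six dipole has one Higgs leg, so the other two must be contracted. Any additional internal interaction adds further loops.

The two legs of the $\xi$ vertex cannot be joined to each other. Hypercharge forbids this in models I and II. In model III the tadpole is proportional to ${\rm tr}\,\tau^a=0$, and no Lorentz scalar is linear in a field strength. The graph in Fig.~\ref{fig} is therefore the complete dimension-six contribution through two loops.

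\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05,thick]
\draw (-2.8,0)--(2.8,0);
\draw[dashed] (-1.7,0)--(0,1.4)--(1.7,0);
\draw[dotted] (0,0)--(0,2.1);
\foreach \p in {(-1.7,0),(0,0),(1.7,0),(0,1.4)} \fill \p circle (1.8pt);
\node[below] at (-2.4,0) {$e_R$}; \node[below] at (2.4,0) {$e_L$};
\node[below] at (-0.85,0) {$\psi_1\,(k)$}; \node[below] at (0.85,0) {$\psi_2\,(l)$};
\node at (-1.15,0.9) {$\phi_1$}; \node at (1.15,0.9) {$\phi_2$};
\node[right] at (0,0.55) {$h$}; \node[right] at (0,2.0) {$H^0$};
\end{tikzpicture}
\caption{The two-loop graph. The $\phi_i$ are LQ components, the $\psi_i$ are quarks or antiquarks, and $h$ is a neutral or charged component of the Higgs doublet. The gauge field attaches to any charged line.}
\label{fig}
\end{figure}

In components, the vertices of each graph have the form
\begin{align}
-{\cal L}={}&a\,\bar\psi_1P_Re\,\phi_1^\dagger+y\,\bar\psi_2P_L\psi_1h^\dagger\nonumber\\
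&+b\,\bar eP_R\psi_2\,\phi_2+c\,\phi_2^\dagger\phi_1hH^0+{\rm h.c.}
\end{align}
Expanding Eqs.~(\ref{LI})--(\ref{LIII}) gives $a=\lambda_1^q$ and the entries of Table~\ref{tab:w}. In every case $abcy=w\,\kappa_qy_q$ with $w=1$ or $2$.

\begin{table}[b]
\begin{tabular}{c|cc|ccc|c}
\hline
Model&$\psi_1$&$\psi_2$&$b/\lambda_2^*$&$c/\xi$&$y/y_q$&$w$\\ \hline\hline
I&$d_R^{\,c}$&$d_L^{\,c}$&$-\sqrt2$&$-\sqrt2$&$1$&2\\
 &$d_R^{\,c}$&$u_L^{\,c}$&$-1$&$-1$&$1$&1\\ \hline
II&$d_L$&$d_R$&$1$&$2$&$1$&2\\
 &$u_L$&$d_R$&$1$&$1$&$1$&1\\ \hline
III&$u_R^{\,c}$&$u_L^{\,c}$&$-1$&$-1$&$1$&1\\
 &$u_R^{\,c}$&$d_L^{\,c}$&$-\sqrt2$&$\sqrt2$&$-1$&2\\ \hline
\end{tabular}
\caption{Couplings in Fig.~\ref{fig}. For each model the first row has a neutral $h$ and the second a charged $h$.}
\label{tab:w}
\end{table}

{\it Reduction to two integrals.} Up to relative corrections of order $v^2/M^2$ times logarithms, all SM fields can be taken massless. We go to Euclidean space and write $\int_k=\int d^4k/\pi^2$ and $D_i(k)=1/(k^2+M_i^2)$. Without a gauge field the graph gives
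\begin{align}
{\cal L}_E&=-\frac{N_C\,w\kappa_qy_q}{(16\pi^2)^2}\,\bar e_L\Gamma e_RH^0,\\
\Gamma&=-\int_k\!\int_l\frac{\slashed l\slashed k\,D_1(p-k)D_2(P-l)}{k^2l^2(k-l)^2},\label{Gamma}
\end{align}
where $N_C=3$, and $p$ and $P$ are the momenta of $e_R$ and $e_L$.

Now add a constant Abelian field. For a particle of charge $Q$, let $\Pi=-i\partial-QA$. Then $\slashed\Pi^2=\Pi^2+Q\FF$, where $\FF=\frac i2\gamma_\mu\gamma_\nu F_{\mu\nu}$. We need the term $X\FF$ that remains in $\Gamma$ after the equations of motion are used. Charge conservation fixes all charges in terms of those of $\psi_1$, $\psi_2$, $e_R$ and $e_L$, which we call $q_1$, $q_2$, $Q_R$ and $Q_L$. Since $X$ is linear in them,
\begin{align}
X=q_1K_1+q_2K_2+Q_RJ_1+Q_LJ_2 .\label{Xdef}
\end{align}
Reflecting the graph shows that $K_2$ and $J_2$ follow from $K_1$ and $J_1$ by $M_1\leftrightarrow M_2$. The integrals below converge in the ultraviolet and the infrared, so the Dirac algebra can be done in four dimensions.

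To find $K_1$, set $q_1=1$ and $q_2=Q_R=Q_L=0$. A unit charge then circulates around the triangle $(\psi_1,h,\phi_1)$. The external fields are neutral, and we may put $p=P=0$. Each charged propagator is a straight Wilson line times a translation-invariant function \cite{Schwinger}. To first order in $F$ this function is the free one for a scalar. For the fermion it is
\begin{align}
S(k)=-\frac{i\slashed k}{k^2}+\frac i2\frac{\{\slashed k,\FF\}}{k^4}.
\end{align}
The three Wilson lines multiply to $1+\frac i2F_{\mu\nu}x_\mu x'_\nu$, where $x$ and $x'$ are the displacements along $\psi_1$ and $\phi_1$ from the $e_R$ vertex. Each displacement acts as $i\partial/\partial(\text{momentum})$ on its own line. With $[\FF,\slashed k]=2iF_{\mu\nu}\gamma_\mu k_\nu$, the two effects together replace the product $S(k)D_1(-k)$ by
\begin{align}
\frac i2\left(\frac{\{\slashed k,\FF\}}{k^4}D_1+\frac{[\FF,\slashed k]}{k^2}D_1^2\right).
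\end{align}
From here on $D_1=D_1(k)$ and $D_2=D_2(l)$. Multiply on the left by $-i\slashed l/l^2$. Under the integrals $l_\mu k_\nu\to\delta_{\mu\nu}\,k\cdot l/4$, and $\gamma_\mu\FF\gamma_\mu=0$. Using $D_1/k^2-D_1^2=M_1^2D_1^2/k^2$, we obtain
\begin{align}
K_1=\frac12\int_k\!\int_l\frac{(k\cdot l)\,M_1^2D_1^2D_2}{k^4l^2(k-l)^2}.\label{K1a}
\end{align}

To find $J_1$, set $Q_R=1$ and $q_1=q_2=Q_L=0$. The only charged internal line is now $\phi_1$. Its Wilson line joins the $e_R$ and $H^0$ vertices, and merely makes the derivatives of $H^0$ covariant. It is therefore enough to expand Eq.~(\ref{Gamma}) to second order:
\begin{align}
\Gamma^{(2)}=-\int_k\!\int_l&\frac{1}{k^2l^2(k-l)^2}\Big[4\slashed l\slashed k\,(p\cdot k)(P\cdot l)D_1^2D_2^2\nonumber\\
&-(k\cdot l)\big(p^2M_1^2D_1^3D_2+P^2M_2^2D_1D_2^3\big)\Big].
\end{align}
The rotational average of $l_\alpha k_\beta l_\mu k_\nu$ is
\begin{align}
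A\,\delta_{\alpha\mu}\delta_{\beta\nu}+\frac{U}{72}\left(\delta_{\alpha\beta}\delta_{\mu\nu}+\delta_{\alpha\nu}\delta_{\beta\mu}\right),
\end{align}
where $U=4(k\cdot l)^2-k^2l^2$ and the value of $A$ is not needed. Hence $\slashed l\slashed k(p\cdot k)(P\cdot l)$ averages to $U\,P\cdot p/12$ plus a multiple of $\slashed P\slashed p$.

The equations of motion of $e_L$ and $H^0$ remove $\bar e_L\slashed P$, $P^2$ and $(P-p)^2$ without producing a field strength. Thus $2P\cdot p\to p^2$. After an integration by parts $p^2$ acts on $e_R$ as $\Pi^2=\slashed\Pi^2-\FF\to-\FF$. This gives
\begin{align}
J_1=\int_k\!\int_l\frac{\frac16UD_1^2D_2^2-(k\cdot l)M_1^2D_1^3D_2}{k^2l^2(k-l)^2}.\label{J1a}
\end{align}

{\it Evaluation.} Let $s=k^2$ and $t=l^2$, and let $s_<$ and $s_>$ be the smaller and the larger of the two. The Gegenbauer expansion of $1/(k-l)^2$ \cite{CKT} gives the angular averages
\begin{align}
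\Big\langle\frac{k\cdot l}{(k-l)^2}\Big\rangle=\frac{s_<}{2s_>},\qquad
\Big\langle\frac{U}{(k-l)^2}\Big\rangle=\frac{s_<^2}{s_>}.
\end{align}
The radial measure is $s\,ds\,t\,dt$, so
\begin{align}
K_1&=\int_0^\infty\! ds\,dt\,\frac{s_<}{4s_>}\frac{M_1^2}{s}D_1^2D_2,\\
J_1&=\int_0^\infty\! ds\,dt\left[\frac{s_<^2}{6s_>}D_1^2D_2^2-\frac{s_<}{2s_>}M_1^2D_1^3D_2\right].
\end{align}
The $s$ and $t$ integrals factorize if we insert
\begin{align}
\frac{s_<}{s_>}&=\int\frac{dz}{2\pi i}\frac{2\,(t/s)^z}{(1-z)(1+z)},\nonumber\\
\frac{s_<^2}{s_>}&=\int\frac{dz}{2\pi i}\frac{3t\,(t/s)^z}{(1-z)(2+z)},
\end{align}
with ${\rm Re}\,z=-1/2$. Each factor is then an Euler beta function. Define
\begin{align}
{\cal M}[\rho]=\frac1{M_1^2}\int\frac{dz}{2\pi i}\left(\frac{M_2^2}{M_1^2}\right)^{z}\frac{\pi^2\rho(z)}{\sin^2\pi z},
\end{align}
and note that $M_1\leftrightarrow M_2$ amounts to $z\to-1-z$. The results are
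\begin{align}
K_1&={\cal M}\Big[\frac1{2(1-z)}\Big],\qquad K_2={\cal M}\Big[\frac1{2(2+z)}\Big],\\
J_1&={\cal M}\Big[-\frac{z(1+z)}{2(1-z)(2+z)}+\frac{z}{2(1-z)}\Big]\nonumber\\
&={\cal M}\Big[\frac{z}{2(1-z)(2+z)}\Big]=\frac{K_1-2K_2}{3}.
\end{align}
A single function therefore determines Eq.~(\ref{Xdef}):
\begin{align}
X=\Big(q_1+\frac{Q_R-2Q_L}3\Big)K_1+\Big(q_2+\frac{Q_L-2Q_R}3\Big)K_2 .\label{master}
\end{align}

Summing residues gives ${\cal M}[1]=\ell(M_1^2,M_2^2)$, where $\ell(x,y)=\ln(x/y)/(x-y)$. With $1/(1-z)=\int_0^1du\,u^{-z}$ we find
\begin{align}
K_1&=\frac12\int_0^1du\,u\,\ell(uM_1^2,M_2^2)=\frac1{M_2^2}\,G\Big(\frac{M_1^2}{M_2^2}\Big),\label{K1}\\
G(x)&=\frac{x\ln x-x+\pi^2/6-{\rm Li}_2(1-x)}{2x^2}.
\end{align}
In particular $K_{1,2}>0$, and $G(1)=\pi^2/12-1/2=0.322$.

{\it Checks.} The case $Q_R=Q_L=1$, $q_i=0$ can also be computed with a constant Higgs field. Omitting the common denominator of Eq.~(\ref{J1a}), the flux enclosed by the two LQ lines contributes $-\frac13[k^2l^2-(k\cdot l)^2]D_1^2D_2^2$. The $\Pi^2$ term contributes
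\begin{align}
(k\cdot l)^2D_1^2D_2^2-(k\cdot l)\big(M_1^2D_1^3D_2+M_2^2D_1D_2^3\big).\nonumber
\end{align}
The sum is the integrand of $J_1+J_2$, as it must be.

For $M_2\gg M_1$, Eq.~(\ref{master}) becomes
\begin{align}
X\simeq\Big(q_2-\frac{q_\phi}{2}\Big)\frac{\ln(M_2^2/M_1^2)}{2M_2^2},\label{loglimit}
\end{align}
where $q_\phi=Q_R-q_1$ is the charge of $\phi_1$. This charge dependence also follows from the cut $e_R\gamma\to\psi_2h\phi_1$, by the method of Ref.~\cite{CHW}. Number these particles $1,\dots,5$. The tree amplitude is proportional to
\begin{align}
\frac{\langle35\rangle}{\langle15\rangle}\sum_{i=3}^5Q_i\frac{\langle i1\rangle}{\langle i2\rangle\langle21\rangle},\nonumber
\end{align}
and the exchange of $\phi_2$ supplies a factor $[e_L3]$. Write $|i\rangle=\alpha_i|1\rangle+\beta_i|2\rangle$, with $\alpha$ and $\beta$ orthonormal in $\mathbb C^3$. The coefficient of $Q_i$ is then the U(3) average of $\beta_3^*(\alpha_3-\beta_3\alpha_5/\beta_5)\beta_i/\alpha_i$. At fixed $\alpha$, the product $\beta_i\beta_j^*$ averages to $(\delta_{ij}-\alpha_i\alpha_j^*)/2$. At fixed $\beta$ and for $i\neq j$, the ratio $\alpha_j/\alpha_i$ averages to $-\beta_j\beta_i^*/(1-|\beta_i|^2)$. The three coefficients come out as $(1,0,-\frac12)$, in agreement with Eq.~(\ref{loglimit}).

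{\it The dipole operators.} In Minkowski space, with $D_\mu=\partial_\mu+ieQA_\mu$, we have ${\cal L}=-{\cal L}_E$ and $\FF\to\frac e2\sigma^{\mu\nu}F_{\mu\nu}$. The same holds for the other gauge fields. Applying Eq.~(\ref{master}) to hypercharge and to $T_3$ gives, at the scale $M$,
\begin{gather}
{\cal L}=\bar L\sigma^{\mu\nu}e_R\left(C_{eB}B_{\mu\nu}+C_{eW}\tau^aW^a_{\mu\nu}\right)H+{\rm h.c.},\nonumber\\
(C_{eB},C_{eW})=\frac{N_C\sum_qy_q\kappa_q}{2(16\pi^2)^2}\,\big(g'{\cal F}_Y,\,-g{\cal F}_3\big).\label{CBCW}
\end{gather}
Here ${\cal F}_Y$ and ${\cal F}_3$ are the sums of $wX$ over the rows of Table~\ref{tab:w}:
\begin{align}
\begin{array}{c|ccc}
&{\cal F}_Y&{\cal F}_3&{\cal F}={\cal F}_Y+{\cal F}_3\\ \hline
{\rm I}&K_1+K_2&K_1&2K_1+K_2\\
{\rm II}&\frac12(K_1+K_2)&\frac12(K_1-K_2)&K_1\\
{\rm III}&K_2-2K_1&K_1&K_2-K_1
\end{array}\label{Ftable}
\end{align}
The photon component is our main result,
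\begin{align}
\boxed{\,d_e=-\frac{eN_C}{(16\pi^2)^2}\,{\cal F}\sum_qm_q(M)\,{\rm Im}\,\kappa_q\,}\label{de}
\end{align}

For the photon, Eq.~(\ref{master}) reads $X=(q_1+\frac13)K_1+(q_2+\frac13)K_2$. The neutral-Higgs graph of model II therefore vanishes, and its whole EDM comes from the charged component of $H$. In models I and II, ${\cal F}$ is positive for all masses.

In model III, ${\cal F}$ has the sign of $M_2-M_1$ and vanishes only at $M_1=M_2$. To see this, write $\ell(x,y)=\theta/(\sqrt{xy}\sinh\theta)$ with $\theta=\frac12\ln(x/y)$. The integrands of $K_1$ and $K_2$ in Eq.~(\ref{K1}) have the same $\sqrt{xy}$. For $M_2>M_1$ that of $K_2$ has the smaller $|\theta|$, and so it is larger.

\section{Results}\label{sec:results}

Let $f=M^2{\cal F}$. Equation~(\ref{de}) becomes
\begin{align}
|d_e|=2.37\times10^{-30}\,e~{\rm cm}\;\Big|f\sum_q\frac{m_q\,{\rm Im}\,\kappa_q}{\rm GeV}\Big|\Big(\frac{10^3\,{\rm TeV}}M\Big)^2.
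\end{align}
For equal masses, $f_{\rm I}=\pi^2/4-3/2=0.967$ and $f_{\rm II}=0.322$. For $M_2=2M_1$, $f_{\rm III}=0.041$.

We compare this with three contributions that follow from earlier work, written here for $M_1=M_2$. The first is the NSID term. Electroweak symmetry breaking gives the LQs a mass mixing, and tree-level exchange followed by a Fierz transformation yields
\begin{align}
C_q=\frac{\kappa_qv^2}{4M^4},\label{Cq}
\end{align}
to be inserted in Eq.~(\ref{CS}). The second is the one-loop mixing contribution \cite{DFS,CGMS},
\begin{align}
d_e^{\rm 1\,loop}=-\frac{eN_Cv^2}{32\pi^2M^4}\sum_qm_q{\rm Im}\,\kappa_q\Big[Q_\psi\Big(\ln\frac{M^2}{m_q^2}-2\Big)+\frac12\Big],\label{oneloop}
\end{align}
with $Q_\psi=\frac13,-\frac13,-\frac23$ in models I, II, III.

The third arises because the same loop without the photon gives a CP-odd Higgs-electron coupling \cite{GMV,CGMS}. In units of the SM coupling its size is
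\begin{align}
|\tilde\eta_e|=\frac{N_Cv^2}{16\pi^2m_eM^2}\Big|\sum_qm_q{\rm Im}\,\kappa_q\Big| .\label{BZ}
\end{align}
Two more loops turn it into an EDM, which we estimate as $|d_e|\simeq5.1\times10^{-27}|\tilde\eta_e|\,e$~cm \cite{ABS}. This term also falls as $1/M^2$, but it is only about $0.005/|f|$ of Eq.~(\ref{de}).

\begin{table}[t]
\begin{tabular}{cc|ccc|c}
\hline
Model&$q$&NSID&One loop&Higgs vertex&Two loops\\
&&Eq.~(\ref{Cq})&Eq.~(\ref{oneloop})&Eq.~(\ref{BZ})&Eq.~(\ref{de})\\ \hline\hline
I&$b$&16&76&74&{\bf 990}\\
II&$b$&16&73&74&{\bf 580}\\
I&$s$&39&$\lesssim50$&11&{\bf 140}\\
II&$s$&39&$\lesssim50$&11&{\bf 84}\\
I&$d$&{\bf 75}&$\lesssim50$&2&33\\
III&$t$&6&220&550&$\sim1600$\\ \hline
\end{tabular}
\caption{The mass $M$, in TeV, at which each leading-order contribution alone saturates Eq.~(\ref{limit}), for one flavor with $|{\rm Im}\,\kappa_q|=1$. We take $M_1=M_2$, except in model III, where $M_2=2M_1$. For $d$ and $s$ the one-loop term is nonperturbative, and the entry is a generous estimate made with $m_q\to0.3$~GeV. The last entry for model III is only indicative (see text).}
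\label{tab:bounds}
\end{table}

Table~\ref{tab:bounds} lists the mass reach of each term. The quark masses are evaluated at the scale of each entry from Ref.~\cite{HZ}. At 100~TeV they are $m_d=1.88$~MeV, $m_s=37$~MeV, $m_b=1.91$~GeV and $m_t=124$~GeV. Interpolation gives $m_b\simeq1.75$~GeV and $m_t\simeq115$~GeV at $10^3$~TeV.

For bottom-quark couplings the reach grows by a factor of 13 in model I and 8 in model II. The gain in coupling is larger. In model I at $M=100$~TeV we find
\begin{align}
|{\rm Im}\,\kappa_b|\lesssim0.01,
\end{align}
while the three earlier terms together still allow $|{\rm Im}\,\kappa_b|\simeq1$.

Equations~(\ref{de}) and (\ref{oneloop}) are equal in magnitude at $M\simeq5$~TeV in model I, where they add, and at $M\simeq7.5$~TeV in model II, where they cancel. The same ratio applies to the real and the lepton-flavor-changing parts of the dipole coefficient. One-loop predictions for $g-2$ and $\mu\to e\gamma$ in these models thus receive corrections of order one at such masses.

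The competition between $d_e$ and the NSID term differs from that in Ref.~\cite{FRS}. There the ratio of the two depends only logarithmically on the LQ mass. Here Eqs.~(\ref{CS}), (\ref{de}) and (\ref{Cq}) give, for a single flavor in models I and II,
\begin{align}
\frac{\alpha_jC_S}{d_e}=\frac{M_*^2}{M^2},\qquad
M_*^2=\frac{(16\pi^2)^2\,\alpha_j\,v^4\sigma_q}{4eN_C\,f\,m_q^2}.
\end{align}
For HfF$^+$ and down-quark couplings, $M_*\simeq170$~TeV in model I and $300$~TeV in model II. For strange-quark couplings in model I, $M_*\simeq10$~TeV. The NSID term exceeds the two-loop EDM only below $M_*$.

We next consider higher orders. The one-loop evolution of $C_{eB}$ and $C_{eW}$ \cite{AJMT} implies
\begin{align}
16\pi^2\frac{d{\cal F}}{d\ln\mu}=3y_t^2{\cal F}+\frac{25g'^2-9g^2}{4}{\cal F}_Y+\frac{15g^2+g'^2}4{\cal F}_3,
\end{align}
where $y_q\kappa_q$ in Eq.~(\ref{CBCW}) is held at its value at $M$. The leading logarithm between $M$ and $M_Z$ lowers $d_e$ by about 13\% in model I and 10\% in model II. QED running \cite{JMS} removes a further 7\%. The bottom-quark bounds become
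\begin{align}
M\gtrsim\sqrt{|{\rm Im}\,\kappa_b|}\times
\begin{cases}900~{\rm TeV}&({\rm I}),\\ 530~{\rm TeV}&({\rm II}).\end{cases}
\end{align}

We have not computed the remaining three-loop terms. We expect the largest to come from an electron-top tensor operator that is generated at two loops and then mixes into the dipole. Its natural size is $\delta f\sim y_t^2\ln(M^2/m_t^2)/16\pi^2\simeq0.05$. This would shift the bounds above by less than 10\%. In model III, however, it is as large as $f$, and so is the running, which gives $\delta f\simeq-0.03$. Equation~(\ref{de}) is the full two-loop result in that model too, but the associated mass bound is only an order-of-magnitude estimate.

As for $R_2$ alone \cite{Arnold,FRS}, the graph that gives the EDM also shifts the electron mass. Setting $p=P=0$ in Eq.~(\ref{Gamma}) and using $\sum w=3$, we find for a cutoff $\Lambda$
\begin{align}
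|\Delta m_e|\simeq\frac{3N_C\,m_q|\kappa_q|}{(16\pi^2)^2}\ln\frac{\Lambda^2}{M^2}.
\end{align}
For the bottom quark this is about $1.2\,m_e|\kappa_b|$ per unit of the logarithm. Couplings of order one therefore need little tuning when $\Lambda$ is near $M$. Reference~\cite{FRS} requires $|\Delta m_e|\lesssim m_e$ with $\Lambda=10^{16}$~GeV, which here gives $|\kappa_b|\lesssim0.015$. Even at this value the leading-order reach in model I is about 130~TeV, against 27~TeV at one loop.

Finally, Eq.~(\ref{master}) gives the quark dipoles if quarks and leptons exchange roles. The weights $w$ are unchanged, and there is no color factor:
\begin{align}
d_q&=-\frac{e\,m_e\,{\rm Im}\,\kappa_q}{3(16\pi^2)^2}\times
\begin{cases}10K_1+7K_2&({\rm I}),\\ -8K_1-5K_2&({\rm II}),\\ 7K_1+K_2&({\rm III}).\end{cases}
\end{align}
With $g_s$ factored out, the chromo-EDM has magnitude $m_e|{\rm Im}\,\kappa_q|(K_1+K_2)/(16\pi^2)^2$. For equal masses and first-generation couplings, $|d_d/d_e|\simeq0.17$ in model I and $0.38$ in model II. Equation~(\ref{limit}) then gives $|d_d|\lesssim2\times10^{-30}\,e$~cm at the scale $M$. If an axion removes $\bar\theta$, these couplings leave the nucleon EDMs far below present limits, as in Ref.~\cite{FRS}.

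\section{Conclusion}\label{sec:concl}

A dimension-six electron EDM enhanced by a quark mass does not require a LQ that couples to both electron chiralities. Two chiral LQs joined by a Higgs quartic coupling generate one at two loops. We have obtained the electroweak dipole coefficients at this order for all three such pairs, in terms of one dilogarithmic function. The calculation brings $\tilde R_2$, $\tilde S_1$ and $S_3$ into the analysis of polar molecules that was developed for $R_2$ and $S_1$.

For the pairs $(\tilde S_1,S_3)$ and $(R_2,\tilde R_2)$ the loop function has no zero. With bottom-quark couplings it raises the mass reach of the HfF$^+$ experiment by about an order of magnitude, to several hundred TeV or more. The NSID interaction still sets the bound for down-quark couplings, but it dominates only below $170$--$300$~TeV. For $(S_1,S_3)$ the two-loop graphs cancel at equal masses and remain small elsewhere, so a precise bound on that pair requires a three-loop calculation.

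\begin{thebibliography}{99}
\bibitem{Engel} J.~Engel, M.~J.~Ramsey-Musolf and U.~van Kolck, Prog. Part. Nucl. Phys. {\bf 71}, 21 (2013).
\bibitem{deVries} J.~de Vries, arXiv:2607.01443.
\bibitem{JILA} T.~S.~Roussy {\it et al.}, Science {\bf 381}, 46 (2023).
\bibitem{ACME} V.~Andreev {\it et al.} (ACME), Nature {\bf 562}, 355 (2018).
\bibitem{Barr} S.~M.~Barr, Phys. Rev. D {\bf 45}, 4148 (1992); X.-G.~He, B.~H.~J.~McKellar and S.~Pakvasa, Phys. Lett. B {\bf 283}, 348 (1992); P.~Herczeg, Phys. Rev. D {\bf 68}, 116004 (2003).
\bibitem{Arnold} J.~M.~Arnold, B.~Fornal and M.~B.~Wise, arXiv:1304.6119.
\bibitem{FRS} K.~Fuyuto, M.~Ramsey-Musolf and T.~Shen, arXiv:1804.01137.
\bibitem{Dekens} W.~Dekens, J.~de Vries, M.~Jung and K.~K.~Vos, arXiv:1809.09114.
\bibitem{Panico} G.~Panico, A.~Pomarol and M.~Riembau, arXiv:1810.09413.
\bibitem{Hirsch} M.~Hirsch, H.~V.~Klapdor-Kleingrothaus and S.~G.~Kovalenko, Phys. Lett. B {\bf 378}, 17 (1996).
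\bibitem{DFS} I.~Dor\v{s}ner, S.~Fajfer and O.~Sumensari, arXiv:1910.03877.
\bibitem{CGMS} A.~Crivellin, C.~Greub, D.~M\"uller and F.~Saturnino, arXiv:2010.06593.
\bibitem{GMV} V.~Gherardi, D.~Marzocca and E.~Venturini, arXiv:2003.12525.
\bibitem{AHH} N.~Arkani-Hamed and K.~Harigaya, arXiv:2106.01373.
\bibitem{Mohling} K.~M\"ohling, arXiv:2610.10841.
\bibitem{Heeck} J.~Heeck and M.~Sokhashvili, arXiv:2611.14669.
\bibitem{SVZ} M.~A.~Shifman, A.~I.~Vainshtein and V.~I.~Zakharov, Phys. Lett. B {\bf 78}, 443 (1978).
\bibitem{Schwinger} J.~Schwinger, Phys. Rev. {\bf 82}, 664 (1951).
\bibitem{CKT} K.~G.~Chetyrkin, A.~L.~Kataev and F.~V.~Tkachov, Nucl. Phys. B {\bf 174}, 345 (1980).
\bibitem{CHW} S.~Caron-Huot and M.~Wilhelm, arXiv:1607.06448.
\bibitem{ABS} W.~Altmannshofer, J.~Brod and M.~Schmaltz, arXiv:1503.04830.
\bibitem{HZ} G.-y.~Huang and S.~Zhou, arXiv:2009.04851.
\bibitem{AJMT} E.~E.~Jenkins, A.~V.~Manohar and M.~Trott, arXiv:1310.4838; R.~Alonso, E.~E.~Jenkins, A.~V.~Manohar and M.~Trott, arXiv:1312.2014.
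\bibitem{JMS} E.~E.~Jenkins, A.~V.~Manohar and P.~Stoffer, arXiv:1711.05270.
\end{thebibliography}

\end{document}
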